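\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Almost sure spectral decomposition]{Almost sure spectral decomposition of killed L\'evy semigroups and non-self-adjoint elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every non-symmetric L\'evy process of stable type, killed on leaving a given bounded open subset of $\R^d$, admits a spectral decomposition. Here ``almost every'' refers to a smooth, arbitrarily small, random change of the L\'evy density. When the index $\alpha$ exceeds $1$, the spectrum is simple, the eigenfunctions are complete, their series converges uniformly to the heat kernel at every positive time, and the semigroup is intertwined with a normal one. The dimension and the boundary are arbitrary. On centrally symmetric sets the same holds for every $\alpha$. We also solve the generic form of the completeness problem for elliptic differential operators. On a closed manifold, an analytic elliptic operator of order at least two whose symbol omits a ray has complete eigenfunctions after the addition of almost every potential, without the Keldysh--Agmon angle condition. So does a complex symmetric divergence form operator with measurable coefficients on any bounded open set. These results follow from one almost sure bound on spectral projections, which only requires the perturbation to couple each approximate eigenfunction to each approximate co-eigenfunction.
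\end{abstract}
\maketitle

\section{Introduction}
Expansions in the eigenfunctions of a non-self-adjoint operator go back to Birkhoff and Tamarkin for ordinary differential equations, and to Keldysh \cite{Keldysh} for partial differential equations. They are needed whenever a non-reversible evolution is to be solved by separation of variables. A typical instance is the Cauchy problem, in a bounded open set $D\subset\R^d$,
\begin{equation}\label{eq:cauchy}
\begin{cases}
\partial_t u(t,x)=-\psi(-i\nabla)u(t,x), & x\in D,\\
u(t,x)=0, & x\notin D,\\
u(0,x)=f(x), & x\in D,
\end{cases}
\end{equation}
where $\psi$ is the characteristic exponent of a L\'evy process $X$, that is, $\E[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$. We assume that, for some $\alpha\in(0,2]$, $\theta_0\in(0,\frac\pi2)$ and $c>0$,
\begin{equation}\label{eq:psi}
\Re\psi(\xi)\geq c|\xi|^{\alpha}\quad\text{and}\quad|\arg\psi(\xi)|\leq\theta_0\qquad\text{for large }|\xi|.
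\end{equation}
Every non-degenerate strictly stable process qualifies. For example, the sum of the one-sided fractional derivatives of order $1<\alpha<2$ in the $d$ coordinates corresponds to $\psi(\xi)=-\sum_j(i\xi_j)^\alpha$ and $\theta_0=\frac\pi2(2-\alpha)$.

Our aim is to represent the heat kernel of \eqref{eq:cauchy} as
\begin{equation}\label{eq:kernel}
P_t(x,y)=\sum_{n\geq1}e^{-\lambda_nt}\varphi_n(x)\overline{\widehat\varphi_n(y)},\qquad t>0,
\end{equation}
in terms of eigenfunctions $\varphi_n$ and co-eigenfunctions $\widehat\varphi_n$.

Two lines of work lead to this question. The first is the spectral theory of non-reversible Markov semigroups. Patie and Zhao \cite{PZ} decomposed the reflected spectrally negative stable semigroup by intertwining it with a Bessel semigroup, and drew attention to the lack of a general theory for operators that are both non-local and non-self-adjoint. On the half-line, expansions were obtained by Kuznetsov and Kwa\'snicki \cite{KK} for stable processes, and by Kwa\'snicki \cite{Kw} for a class of processes with completely monotone jumps; see \cite{KW} for a discrete analogue. Generalized Laguerre, self-similar and Ornstein--Uhlenbeck semigroups are treated in \cite{PS,PSa,Sarkar}. These works rest on an explicit structure, such as a Mellin multiplier or a Wiener--Hopf factorization, which a general domain does not offer.

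The second is the general theory of Keldysh, Agmon \cite{Agmon} and Lidskii \cite{Lidskii}, for which we refer to \cite{GK,Sj-survey}. For a strictly stable process it yields completeness of the root functions when
\begin{equation}\label{eq:agmon}
\theta_0<\frac{\pi\alpha}{2d},
\end{equation}
and convergence of \eqref{eq:kernel}, after a grouping of terms, when $\alpha>d$. The first condition deteriorates with the dimension, and the second fails for every $d\geq2$. Condition \eqref{eq:agmon} also limits the classical theory of elliptic differential operators of order $\alpha$. Elliptic operators with incomplete root functions do exist, see Agranovich and Markus \cite{AM}.

We prove that, outside a null set of operators, both conditions can be replaced by their one-dimensional versions. Add to the L\'evy measure of $X$ a smooth density $w$, drawn from a Gaussian measure. Theorem~\ref{thm:levy} states that, for almost every $w$, the eigenfunctions are complete when $\theta_0<\frac{\pi\alpha}2$, and that \eqref{eq:kernel} converges absolutely and uniformly, with no grouping, when $\alpha>1$. If $D=-D$, neither restriction is needed. Theorem~\ref{thm:elliptic} gives the corresponding results for elliptic operators with a random potential. In particular, a generic elliptic differential operator on a closed manifold, of order at least two and with a symbol omitting a ray, has complete root functions. Being almost sure statements, these results do not decide the case of an individual operator.

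Our method is to bound the individual spectral projections. Small random perturbations are known to produce Weyl asymptotics for the eigenvalues, by work of Hager and Sj\"ostrand \cite{HS}, Sj\"ostrand \cite{Sj1,Sj2}, and Bordeaux Montrieux and Sj\"ostrand \cite{BS}. The probabilistic step in those papers controls a determinant, which serves to count eigenvalues but not to sum \eqref{eq:kernel}. For finite matrices, projections were bounded in \cite{BKMS,BGKS,JSS} under perturbations with independent entries. Convolutions and potentials have far fewer degrees of freedom. We borrow from \cite{Sj1} the idea of lifting a fixed proportion of the small singular values at a time. We show that each such step succeeds with high probability under a condition on single pairs of vectors, and we realize all the steps within one Gaussian sample. We then pass from the resolvent to the projections by estimating the length of the curves traced by the eigenvalues.

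Section~\ref{sec:setting} introduces the operators and verifies this condition, which we call the overlap condition. Section~\ref{sec:resolvent} is devoted to the resolvent, and Section~\ref{sec:eigen} to the eigenfunctions. The spectral decompositions are stated and proved in Section~\ref{sec:spectral}. The appendix contains the length estimate.

\subsection{Notations}
Inner products are linear in the first variable. A conjugation is an antilinear isometric involution. The singular values of a compact operator $M$ are $s_1(M)\geq s_2(M)\geq\cdots$. For an operator $T$ with compact resolvent, $n(T,\delta)$ is the number of eigenvalues of $|T|=(T^*T)^{1/2}$ in $[0,\delta)$, and $\Sm(T)$ is the spectral subspace of $|T|$ for $[0,1]$. Eigenvalues are counted with algebraic multiplicity, and simple means algebraically simple. Functions on $D$ are extended by zero, $\Fou u(\xi)=\int e^{-i\xi\cdot x}u(x)dx$, and $B_\tau$ is the closed ball of radius $\tau$ centred at $0$. A dyadic number is a power of $2$. The positive constants $c$ and $C$ may change from line to line.

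\section{Killed L\'evy semigroups and the overlap condition}\label{sec:setting}
Let $A$ be a closed, densely defined operator on a separable complex Hilbert space $\rmH$. We assume that, for some $\theta\in(0,\pi)$, $a\in(0,1]$ and $r_0>0$,
\begin{equation}\label{eq:A}
\|(A-\lambda)^{-1}\|\leq\frac{C}{|\lambda|}\quad\text{if }|\lambda|\geq r_0,\ |\arg\lambda|\geq\theta,\qquad s_n\big((A+r_0)^{-1}\big)\leq Cn^{-a}.
\end{equation}
Let $\B$ be a separable real Banach space whose elements $w$ act on $\rmH$, linearly in $w$, as bounded operators of norm at most $\|w\|_\B$. Let $\gamma$ be a centred Gaussian measure on $\B$ with full support, and let $W$ have law $\gamma$.

We use three standard facts, see \cite{Bogachev}. The Cameron--Martin space $\B_\gamma$ is a Hilbert space, continuously and densely embedded in $\B$, and the standard deviation of a continuous linear functional equals its norm on $\B_\gamma$. If $w_*$ is a unit vector of $\B_\gamma$, then $W=gw_*+\widetilde W$ with $g$ standard normal and independent of $\widetilde W$. Finally, $\Prob(\|W\|_\B>r)\leq Ce^{-cr^2}$. For $u,v\in\rmH$, we set
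\[\sigma(u,v)^2=\E\,|\ip{Wu}{v}|^2 .\]

Let $\ell$ be a non-decreasing function with $\ell(r)\geq\log r$ and $\ell(2r)\leq C\ell(r)$ for large $r$. We say that the \emph{overlap condition} holds with rate $\ell$ if, for all large $r$ and all $T=A+w-\lambda$ with $\|w\|_\B\leq r$ and $|\lambda|\leq r$,
\begin{equation}\label{eq:overlap}
\sigma(u,v)\geq e^{-\ell(r)}\quad\text{for all unit vectors }u\in\Sm(T),\ v\in\Sm(T^*).
\end{equation}
The \emph{symmetric case} is the one in which a conjugation $J$ satisfies $JAJ=A^*$ and $JwJ=w^*$ for all $w\in\B$. Then $J|T|J=|T^*|$, and we require \eqref{eq:overlap} only for $v=Ju$. Throughout, we write
\[\Phi(r)=\ell(r)\log r .\]
Note that $\Phi(2r)\leq C\Phi(r)$, so that $\Phi$ grows at most polynomially.

We now describe four models. In the first three, $\rmH=\rmL^2(D)$ and $A$ is associated with a densely defined closed form $\mathcal E$ such that, with $\theta_0\in(0,\frac\pi2)$ and $\alpha>0$,
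\begin{equation}\label{eq:form}
\big|\arg\big(\mathcal E(u,u)+C\|u\|^2\big)\big|\leq\theta_0,\qquad\Re\mathcal E(u,u)+C\|u\|^2\geq c\|u\|^2_{\rmH^{\alpha/2}(\R^d)}.
\end{equation}
Moreover, $\B$ is the space of real continuous functions on a compact set, normed by a multiple of the supremum norm, and $W$ is the restriction to that set of the real stationary Gaussian field with spectral density
\[m(\xi)=\exp\big(-\log^2(2+|\xi|)\big).\]
This field has smooth paths. For every compactly supported complex measure $\mu$,
\begin{equation}\label{eq:variance}
\E\Big|\int W\,d\mu\Big|^2=\int|\Fou\mu(\xi)|^2m(\xi)\,d\xi .
\end{equation}
Since $m>0$, the Hahn--Banach theorem shows that $\gamma$ has full support.

\smallskip\noindent
(L) \emph{Random L\'evy density.} Let $\psi$ satisfy \eqref{eq:psi}, and let $\mathcal E$ be the closure of the form $(2\pi)^{-d}\int\psi\,\Fou u\,\overline{\Fou v}$ on $\mathrm C_c^\infty(D)$. Then $-A$ generates the semigroup of $X$ killed on leaving $D$, see \cite[Section 3.5]{Oshima}. We take $K=B_{\mathrm{diam}\,D}$, $\B=\mathrm C(K)$ and
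\[(wu)(x)=-\int_Ku(x+z)w(z)dz,\qquad x\in D.\]
Let $\nu$ be the L\'evy measure of $X$, and call $w$ \emph{admissible} if $\nu(dz)+w(z)\mathbb I_K(z)dz\geq0$. Then $\psi(\xi)+\int_K(1-e^{i\xi\cdot z})w(z)dz$ is the exponent of a L\'evy process $X^w$, whose killed semigroup is generated by $-(A+w+\int_Kw)$. Every $w\geq0$ is admissible, so every neighbourhood of $0$ contains a set of admissible $w$ of positive measure.

\smallskip\noindent
(K) \emph{Random jump kernel.} The form is any one satisfying \eqref{eq:form}, $\B=\mathrm C(\overline D\times\overline D)$, and $(wu)(x)=-\int_Dw(x,y)u(y)dy$.

\smallskip\noindent
(S) \emph{Symmetric operator with a random potential.} The form satisfies \eqref{eq:form}, $A^*=JAJ$ for $Ju=\bar u$, and $\B=\mathrm C(\overline D)$ acts by multiplication. An example is $-\mathrm{div}(\mathbf a\nabla)$ with Dirichlet conditions, where $\mathbf a$ is a bounded measurable complex matrix with $\mathbf a^{\top}=\mathbf a$ and $\Re\mathbf a\geq c$.

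\smallskip\noindent
(A) \emph{Analytic operator with a random potential.} Here $\mathcal M$ is a closed connected real-analytic Riemannian manifold, and $A$ is a scalar elliptic differential operator of order $\alpha$ on $\rmL^2(\mathcal M)$. Its coefficients are analytic, and its principal symbol $p$ satisfies $|\arg p|\leq\theta_0<\pi$. Let $(e_j)$ be a real orthonormal basis with $-\Delta e_j=\mu_j^2e_j$, $\mu_j\geq0$. The space $\B$ consists of the real potentials with $\sum e^{\mu_j}|\ip{w}{e_j}|^2<\infty$, and $W=\sum e^{-\mu_j}g_je_j$ with independent standard normal $g_j$.

\begin{proposition}\label{prop:overlap}
In each model, \eqref{eq:A} holds for every $\theta\in(\theta_0,\pi)$. The overlap condition holds
\begin{enumerate}
\item with $\ell(r)=Cr^{1/\alpha}$ in the models \textup{(L)} and \textup{(A)};
\item with $\ell(r)=C\log^2r$ in the models \textup{(K)} and \textup{(S)}, and in the model \textup{(L)} when $D=-D$.
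\end{enumerate}
\end{proposition}

The proof uses the following counting estimate, which is also needed later.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:A}. There is $N_r=Cr^{1/a}$ such that, for large $r$, $\|w\|_\B\leq r$ and $|\lambda|\leq r$, we have $\dim\Sm(A+w-\lambda)\leq N_r$, and $A+w$ has at most $N_r$ eigenvalues of modulus at most $3r$.
\end{lemma}
\begin{proof}
On $\Sm(A+w-\lambda)$ we have $\|(A+r_0)u\|\leq3r\|u\|$. If this space has dimension $k$, then $s_k((A+r_0)^{-1})\geq\frac1{3r}$, which proves the first claim. Next, if $s=C_1r$ with $C_1$ large, then $\|w(A+s)^{-1}\|\leq\frac12$. Hence $(A+w+s)^{-1}$ is the product of $(A+r_0)^{-1}$ and a uniformly bounded operator. By Weyl's inequality \cite[Chapter II]{GK}, its $n$-th largest eigenvalue has modulus at most $C(n!)^{-a/n}\leq Cn^{-a}$. This gives the second claim.
\end{proof}

We also need the propagation of smallness for analytic functions \cite{Vessella}, see also \cite{AE}. Let $\mathcal M$ be the ball $B_1$ or a closed connected analytic manifold, and let $\widetilde{\mathcal M}$ be a complex neighbourhood of it. There are $C>0$ and $\vartheta\in(0,1)$ such that
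\[\sup_{\mathcal M}|F|\leq C\big(\sup_E|F|\big)^{\vartheta}\big(\sup_{\widetilde{\mathcal M}}|F|\big)^{1-\vartheta}\]
for every $F$ holomorphic in $\widetilde{\mathcal M}$ and every $E\subset\mathcal M$ with $|E|\geq\frac14|\mathcal M|$. Taking for $E$ a sublevel set of $|F|$, we obtain the following, for $\tau\geq1$.
\begin{equation}\label{eq:small}
\begin{gathered}
\text{If }\sup\nolimits_{\widetilde{\mathcal M}}|F_i|\leq e^{C\tau}\text{ and }\sup\nolimits_{\mathcal M}|F_i|\geq e^{-C\tau}\text{ for }i=1,2,\\
\text{then }|F_1F_2|\geq e^{-C'\tau}\text{ on a subset of }\mathcal M\text{ of measure at least }\tfrac12|\mathcal M|.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
In the first three models, the resolvent bound in \eqref{eq:A} follows from the location of the numerical range. In (A) it is Agmon's estimate, see \cite{Agmon} and \cite[Section 2]{Sj-survey}. In all four, the resolvent maps into a Sobolev space of positive order on a bounded set, which gives the bound on its singular values.

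Let $u,v$ be as in \eqref{eq:overlap}. In the first three models, $|\mathcal E(u,u)|\leq2r+1$, so that $\int|\xi|^\alpha|\Fou u|^2\leq Cr$ by \eqref{eq:form}. The same holds for $v$. With $\tau=C_1r^{1/\alpha}$ and $C_1$ large, we deduce that
\begin{equation}\label{eq:local}
\int_{B_\tau}|\Fou u|^2\geq c,\qquad\int_{B_\tau}|\Fou v|^2\geq c,\qquad\inf_{B_{C\tau}}m\geq e^{-C'\log^2r}.
\end{equation}

\emph{Model} (L). We have $\ip{wu}{v}=-\int wf$, where $f(z)=\int u(x+z)\overline{v(x)}dx$ is supported in $K$ and $\Fou f=\Fou u\,\overline{\Fou v}$. By \eqref{eq:variance},
\begin{equation}\label{eq:sigmaL}
\sigma(u,v)^2=\int|\Fou u|^2|\Fou v|^2m .
\end{equation}
Since $D$ is bounded, $\zeta\mapsto\Fou u(\tau\zeta)$ is entire and bounded by $e^{C\tau}$ for $|\zeta|\leq2$. By \eqref{eq:local}, its maximum modulus on $B_1$ is at least $c\tau^{-d/2}$. The same is true for $v$. Hence \eqref{eq:small} gives $|\Fou u\,\Fou v|\geq e^{-C\tau}$ on half of $B_\tau$, and $\sigma(u,v)\geq e^{-C\tau}$.

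If $D=-D$, set $Ju(x)=\overline{u(-x)}$. Then $\Fou Ju=\overline{\Fou u}$, so that $\mathcal E(Ju,Jv)=\mathcal E(v,u)$ and $JAJ=A^*$. Likewise $JwJ=w^*$. We are in the symmetric case, and \eqref{eq:sigmaL}, \eqref{eq:local} and the Cauchy--Schwarz inequality give $\sigma(u,Ju)^2\geq c\tau^{-d}\inf_{B_\tau}m$.

\emph{Model} (K). By \eqref{eq:variance} on $\R^{2d}$ and \eqref{eq:local},
\[\sigma(u,v)^2=\iint|\Fou v(-\xi)|^2|\Fou u(\eta)|^2m(\xi,\eta)\,d\xi d\eta\geq c\inf_{B_{2\tau}}m .\]

\emph{Model} (S). We are in the symmetric case, and $\sigma(u,\bar u)^2=\int|\Fou f|^2m$ with $f=u^2$. We have $\|f\|_{\rmL^1(D)}=1$ and
\[\|f(\cdot+z)-f\|_{\rmL^1}\leq2\|u(\cdot+z)-u\|\leq C(\tau|z|)^{\min(1,\alpha/2)} .\]
Let $\chi$ be a Schwartz function with $\int\chi=1$ and $\Fou\chi$ supported in $B_1$, and let $\tilde f$ be the convolution of $f$ with $(C_2\tau)^d\chi(C_2\tau\,\cdot)$. For $C_2$ large, $\|f-\tilde f\|_{\rmL^1}\leq\frac12$. Thus $\|\tilde f\|_{\rmL^1(D)}\geq\frac12$ and $\|\tilde f\|_{\rmL^2}\geq c$. It follows that $\int_{B_{C_2\tau}}|\Fou f|^2\geq c$, and we conclude by \eqref{eq:local}.

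\emph{Model} (A). By \cite{Seeley}, a function on $\mathcal M$ is analytic if and only if its coefficients in the basis $(e_j)$ decay exponentially in $\mu_j$, with uniform bounds in both directions. Hence $b=(w-\lambda)/r$ is uniformly bounded in a fixed complex neighbourhood of $\mathcal M$. Let $\tau=r^{1/\alpha}$, and suppose first that $T^*Tu=s^2u$ with $0\leq s\leq1$. We remove the large parameter by adding variables, as in \cite{Lin}. Let $\zeta^{2\alpha}=-1$ and $D_k=-i\partial_{y_k}$. The function $U(x,y)=u(x)e^{i\tau(y_1+\zeta y_2)}$ solves
\[\big[(A+bD_1^\alpha)^*(A+bD_1^\alpha)+D_1^{2\alpha}+D_2^{2\alpha}-s^2\big]U=0\quad\text{in }\mathcal M\times(-1,1)^2 ,\]
and has $\rmL^2$ norm at most $e^{C\tau}$. The principal symbol $|p+b\eta_1^\alpha|^2+\eta_1^{2\alpha}+\eta_2^{2\alpha}$ is uniformly elliptic, and the coefficients are uniformly analytic. By the interior analytic estimates \cite{MN}, $u$ extends to a fixed complex neighbourhood of $\mathcal M$, where $|u|\leq e^{C\tau}$. By Lemma~\ref{lem:count}, the same holds for every unit vector $u\in\Sm(T)$, and similarly for $v$.

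Now let $f=u\bar v$. By \eqref{eq:small}, $\|f\|\geq e^{-C\tau}$, while $|\ip{f}{e_j}|\leq e^{C\tau-c\mu_j}$. So the indices with $\mu_j\leq C_3\tau$ carry half of $\|f\|^2$ when $C_3$ is large. Therefore $\sigma(u,v)^2=\sum e^{-2\mu_j}|\ip{f}{e_j}|^2\geq e^{-C\tau}$.
\end{proof}

\section{Resolvent estimates}\label{sec:resolvent}
In this section and the next, we assume only \eqref{eq:A} and the overlap condition. We write $R(\lambda)=(A+W-\lambda)^{-1}$, with $\|R(\lambda)\|=\infty$ on the spectrum.

\begin{theorem}\label{thm:resolvent}
\begin{enumerate}
\item\label{it:tail} For every $q>0$ there is $C_q$ such that, for large $r$ and $|\lambda|\leq r$,
\[\Prob\big(\log\|R(\lambda)\|>C_q\Phi(r)\big)\leq r^{-q}.\]
\item\label{it:as} For every $p>0$ there is $C$ such that, almost surely, $\|R(\lambda)\|\leq e^{C\Phi(|\lambda|)}$ for all large $\lambda$ at distance at least $|\lambda|^{-p}$ from the spectrum.
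\item\label{it:circle} There is $C_0$ such that, almost surely, for all large $r$ there is $\varrho\in(r,2r)$ with $\max_{|\lambda|=\varrho}\|R(\lambda)\|<e^{C_0\Phi(r)}$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first upgrade the overlap condition from vectors to subspaces. We then show that a small multiple of $W$ removes a quarter of the small singular values. Finally, we iterate.

\subsection{From vectors to subspaces}
The next lemma is a quantitative form of a familiar argument on spaces of matrices of bounded rank, see Flanders \cite{Flanders}.

\begin{lemma}\label{lem:amplify}
Let $U,U'$ be Hilbert spaces of the same dimension $k\geq1$, let $\mathcal K$ be a compact convex set of contractions from $U$ to $U'$, and let $0<\kappa\leq1$. Suppose that, for all unit vectors $u\in U$ and $v\in U'$, some $M\in\mathcal K$ satisfies $|\ip{Mu}{v}|\geq\kappa$. Then some $M\in\mathcal K$ satisfies
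\[s_{\lceil k/2\rceil}(M)\geq\Big(\frac{\kappa}{5k^2}\Big)^2 .\]
If $U'=JU$ for a conjugation $J$, and the bilinear forms $\ip{Mu}{Ju'}$, $M\in\mathcal K$, are symmetric, then the hypothesis is needed only for $v=Ju$.
\end{lemma}
\begin{proof}
Let $d_0=1$ and $d_j=\max_{M\in\mathcal K}s_1(M)\cdots s_j(M)$. Fix $0\leq j<k$ and an $M$ attaining $d_j$. Choose orthonormal bases $(u_i)$ and $(v_i)$ in which $M$ is diagonal with entries $s_i=s_i(M)$. In the symmetric case, Takagi's factorization allows us to take $v_i=Ju_i$. By hypothesis, there is $M'\in\mathcal K$ whose $(j+1)$-th diagonal entry $z$ satisfies $|z|\geq\kappa$.

Let $f_i(t)$ be the leading principal $i\times i$ minor of $M+t(M'-M)$, with $f_0=1$. It is a polynomial of degree at most $i$, and by convexity $|f_i|\leq d_i$ on $[0,1]$. Markov's inequality for polynomials gives $|f_i'(0)|\leq2i^2d_i$. Since $M$ is diagonal,
\[f_{j+1}'(0)=s_{j+1}f_j'(0)+d_j(z-s_{j+1}).\]
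Using $s_{j+1}d_j\leq d_{j+1}$, we obtain
\[\kappa d_j\leq\big(2(j+1)^2+2j^2+1\big)d_{j+1}\leq5k^2d_{j+1}.\]
Hence $d_k\geq(\kappa/5k^2)^k$. If $M$ attains $d_k$, then $d_k\leq s_{\lceil k/2\rceil}(M)^{k/2}$, because $M$ is a contraction. The claim follows.
\end{proof}

\subsection{Lifting the small singular values}
Let $\rho\geq1$ bound the norm of the embedding $\B_\gamma\subset\B$. For $0<\eta<1$, set
\begin{equation}\label{eq:beta}
\kappa_r=\frac{e^{-2\ell(r)}}{100\rho N_r^4},\qquad\beta=\frac{\eta\kappa_r}{8r^2}.
\end{equation}

\begin{lemma}\label{lem:step}
Let $r$ be large, $T=A+w-\lambda$ with $\|w\|_\B\leq r$ and $|\lambda|\leq r$, and $0<\delta\leq1$. Then
\[\Prob\Big(\|W\|_\B\leq r\ \text{ and }\ n(T+\beta\delta W,\beta^2\delta)>\tfrac34n(T,\delta)\Big)\leq\eta .\]
\end{lemma}
\begin{proof}
Write $k=n(T,\delta)$ and $t=\beta\delta$. If $\|W\|_\B\leq r$, then $\|tW\|\leq\delta/2$, which settles the case $k=0$. Let $k\geq1$, and let $U$ and $U'$ be the spectral subspaces of $|T|$ and $|T^*|$ for $[0,\delta)$. Since $T$ has index zero, both have dimension $k$, and $k\leq N_r$. As operators from $U\oplus U^\perp$ to $U'\oplus U'^\perp$,
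\[T=\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix},\qquad W=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{pmatrix},\qquad\|T_2^{-1}\|\leq\delta^{-1}.\]

The supremum of $|\ip{w'u}{v}|$ over the unit ball of $\B_\gamma$ is at least $\sigma(u,v)/\sqrt2$. So Lemma~\ref{lem:amplify} applies, with $\kappa=e^{-\ell(r)}/2\rho$, to the set of blocks $\rho^{-1}w'_{11}$ with $w'$ in that ball. In the symmetric case, $U'=JU$ and the required symmetry follows from $Jw'J=w'^*$. We obtain a unit vector $w_*\in\B_\gamma$ whose block $M=(w_*)_{11}$ satisfies $s_{k'}(M)\geq\kappa_r$, where $k'=\lceil k/2\rceil$.

Write $W=gw_*+\widetilde W$ and condition on $\widetilde W$. Let
\[Y(g)=T_1+tW_{11}=T_1+t\widetilde W_{11}+tgM,\qquad j=\lceil k'/2\rceil\geq k/4 .\]
Since $2j-1\leq k'$, Ky Fan's inequality gives, for all real $g$ and $g'$,
\[t|g-g'|\kappa_r\leq s_{2j-1}\big(Y(g)-Y(g')\big)\leq s_j(Y(g))+s_j(Y(g')).\]
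Thus the set of $g$ with $s_j(Y(g))<t\eta\kappa_r$ has diameter at most $2\eta$, and hence probability at most $\eta$.

Suppose that $g$ is outside this set and that $\|W\|_\B\leq r$. Then $Z=T_2+tW_{22}$ is invertible with $\|Z^{-1}\|\leq2/\delta$, and
\[T+tW=\begin{pmatrix}I&tW_{12}Z^{-1}\\0&I\end{pmatrix}\begin{pmatrix}S&0\\0&Z\end{pmatrix}\begin{pmatrix}I&0\\tZ^{-1}W_{21}&I\end{pmatrix},\]
where $S=Y(g)-t^2W_{12}Z^{-1}W_{21}$. The two outer factors have inverses of norm at most $2$. By \eqref{eq:beta}, $\|S-Y(g)\|\leq2t^2r^2/\delta=\frac14t\eta\kappa_r$, so that $s_j(S)\geq\frac34t\eta\kappa_r\geq4\beta^2\delta$. As also $\delta/2\geq4\beta^2\delta$, the operator $T+tW$ is bounded below by $\beta^2\delta$ on a subspace of codimension $k-j\leq\frac34k$ of its domain. The min-max principle completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:resolvent}}
Take $\eta=r^{-q-1}$, and let $L$ be the least integer with $(\frac34)^LN_r<1$. Then $L\leq C\log r$ and $\log(1/\beta)\leq C(q+1)\ell(r)$. Set $t_i=\beta^{2i-1}$ for $1\leq i\leq L$, and define $t_0>0$ by $\sum_{i=0}^Lt_i^2=1$. If $W_0,\dots,W_L$ are independent copies of $W$, then $\sum_{i=0}^Lt_iW_i$ has law $\gamma$. Let
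\[T_i=A-\lambda+t_0W_0+\dots+t_iW_i,\qquad k_i=n(T_i,\beta^{2i}).\]
As long as every $W_i$ has norm at most $r/2$, the partial sums of $\sum t_iW_i$ have norm at most $r$, and $k_0\leq N_r$. We apply Lemma~\ref{lem:step} to $T_{i-1}$ with $\delta=\beta^{2i-2}$, conditionally on $W_0,\dots,W_{i-1}$. It shows that $k_i\leq\frac34k_{i-1}$ for all $1\leq i\leq L$, outside an event of probability at most
\[L\eta+(L+1)\Prob(\|W\|_\B>r/2)\leq r^{-q}.\]
Outside that event $k_L=0$, that is, $\|T_L^{-1}\|\leq\beta^{-2L}$. This proves \eqref{it:tail}.

For \eqref{it:as}, fix $b$ with $\Phi(r)\leq r^b$ for large $r$, and take $q=2p+b+3$. The function
\[h_r(\lambda)=\big(\log\|R(\lambda)\|-C_q\Phi(r)\big)^+\]
is subharmonic off the spectrum. For $|\lambda|\leq r$, we apply \eqref{it:tail} at the scales $2^ir$ to get
\[\E\,h_r(\lambda)\leq\sum_{i\geq0}C_q\Phi(2^{i+1}r)(2^ir)^{-q}\leq Cr^{b-q}.\]
So the integral of $h_r$ over the disc $|\lambda|\leq r$ exceeds $r^{-2p}$ with probability at most $C/r$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many dyadic $r$. Given a large $\lambda$ as in \eqref{it:as}, choose a dyadic $r$ with $r/4\leq|\lambda|\leq r/2$. The mean value inequality on the disc of centre $\lambda$ and radius $r^{-p}$ gives $h_r(\lambda)\leq1$, which proves \eqref{it:as}.

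Finally, by Lemma~\ref{lem:count}, for large $r$ some circle $|\lambda|=\varrho$ with $\varrho\in(r,2r)$ stays at distance at least $r^{-1/a}$ from the spectrum. Hence \eqref{it:circle} follows from \eqref{it:as} with $p=1/a$.\qed

\section{Eigenfunctions and co-eigenfunctions}\label{sec:eigen}
We list the eigenvalues $\lambda_n$ of $A+W$ by increasing modulus, and denote their Riesz projections by $\Pi_n$. If $\lambda_n$ is simple, then $\Pi_nf=\ip{f}{\widehat\varphi_n}\varphi_n$, where $\varphi_n$ is an eigenfunction of norm $1$ and $\widehat\varphi_n$ is a co-eigenfunction, that is, an eigenfunction of $(A+W)^*$ for $\overline{\lambda_n}$. They satisfy $\ip{\varphi_n}{\widehat\varphi_k}=\delta_{nk}$ and $\|\widehat\varphi_n\|=\|\Pi_n\|$. We refer to \cite{Kato} for the analytic perturbation theory used below.

\begin{theorem}\label{thm:eigen}
There is a constant $C$ such that, almost surely, the following hold.
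\begin{enumerate}
\item\label{it:simple} Every eigenvalue of $A+W$ is simple.
\item\label{it:proj} For all large $r$, we have $\sum_{|\lambda_n|\leq r}\|\Pi_n\|\leq e^{C\Phi(r)}$.
\item\label{it:complete} If $\Phi(r)=\mathrm O(r^b)$ for some $b<\frac{\pi}{2\theta}$, then both $(\varphi_n)$ and $(\widehat\varphi_n)$ span dense subspaces of $\rmH$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $1/\alpha$ obtained for the model \textup{(A)} cannot be lowered in general. On the circle, let $A=(1+\frac i2\cos x)^{-1}\frac{d}{dx}$. For every potential $w$, the eigenvalues of $A+w$ are $ik+\mathrm{const}$, $k\in\mathbb Z$. The moduli of the eigenfunctions and co-eigenfunctions are comparable to $e^{\mp\frac k2\sin x}$, so the projections have norm $e^{|k|+\mathrm O(\log|k|)}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}\eqref{it:simple}]
Fix $w_0\in\B$ and a small circle around an eigenvalue of $A+w_0$. For $w$ in a ball $\mathcal O$ around $w_0$, the eigenvalues of $A+w$ inside the circle are the roots of a monic polynomial with analytic coefficients. Let $\mathfrak d(w)$ be its discriminant. By separability, it suffices to show that $\{w\in\mathcal O;\ \mathfrak d(w)=0\}$ is a null set.

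Suppose first that $\mathfrak d\equiv0$. Near a point where the number of distinct roots is maximal, the multiplicities are constant. On some smaller ball, we thus have an analytic eigenvalue $\lambda(w)$ whose analytic Riesz projection $\Pi(w)$ has rank at least $2$. Let $k\geq0$ be the largest integer for which
\[G(w)=(A+w-\lambda(w))^k\Pi(w)\]
does not vanish identically there. We differentiate the identity $(A+w-\lambda(w))G(w)=0$ in a direction $w'\in\B$, and multiply on the left by $G(w)$. This gives $G(w'-\partial_{w'}\lambda)G=0$. At a point where $G\neq0$, we therefore have
\begin{equation}\label{eq:scalar}
\ip{w'u}{v}=(\partial_{w'}\lambda)\ip{u}{v}\quad\text{for all }w'\in\B,\ u\in\Ran\,G,\ v\in\Ran\,G^* .
\end{equation}
Here $u$ and $v$ lie in the kernels of $A+w-\lambda$ and of its adjoint. We can choose them to be orthogonal unit vectors. Indeed, if $k\geq1$ then $G^2=0$ and any pair is orthogonal, while if $k=0$ both ranges have dimension at least $2$. In the symmetric case we can also arrange that $v=Ju$. This is because $JGJ=G^*$, and the quadratic form $\ip{u}{Ju}$ has a non-trivial zero on every complex space of dimension at least $2$. Now \eqref{eq:scalar} gives $\sigma(u,v)=0$, contrary to \eqref{eq:overlap}.

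Hence $\mathfrak d\not\equiv0$. Let $(w_j)$ be an orthonormal basis of $\B_\gamma$. Its span is dense in $\B$, so at each point of $\mathcal O$ some iterated derivative of $\mathfrak d$ along the $w_j$ is non-zero. The zero set of $\mathfrak d$ is therefore covered by countably many sets $\{f=0,\ \partial_{w_j}f\neq0\}$ with $f$ analytic. Such a set meets every line parallel to $w_j$ in a countable set, and so it is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}\eqref{it:proj}]
Let $r$ be large and $M_r=e^{C_0\Phi(r)}$. Let $\mathcal G_r$ be the open set of $w$ with $\|w\|_\B<r$ for which $\|(A+w-\lambda)^{-1}\|<M_r$ on some circle $|\lambda|=\varrho\in(r,2r)$. Define
\[V(w,w')=\mathbb I_{\{w\in\mathcal G_r,\ \|w'\|_\B\leq r\}}\sum_\lambda|\partial_{w'}\lambda| ,\]
where the sum runs over the simple eigenvalues of $A+w$ with $|\lambda|\leq r$. We estimate $\E\,V(W,W')$ from both sides, $W'$ being an independent copy of $W$.

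Let $u$ and $v$ be a unit eigenfunction and a unit co-eigenfunction for such a $\lambda$, with $v=Ju$ in the symmetric case. Then $\partial_{w'}\lambda=\ip{w'u}{v}/\ip{u}{v}$, and the projection has norm $1/|\ip{u}{v}|$. The centred Gaussian variable $\ip{W'u}{v}$ has mean modulus at least $\frac12\sigma(u,v)$. By the Cauchy--Schwarz inequality, the event $\{\|W'\|_\B>r\}$ contributes at most $\frac14\sigma(u,v)$ to this mean. So \eqref{eq:overlap} and \eqref{it:simple} give
\begin{equation}\label{eq:lower}
\E\,V(W,W')\geq\tfrac14e^{-\ell(r)}\,\E\Big[\mathbb I_{\{W\in\mathcal G_r\}}\sum_{|\lambda_n|\leq r}\|\Pi_n\|\Big].
\end{equation}

For the upper bound we use the rotation argument of Maurey and Pisier \cite{Pisier}. Let $W_s=W\cos s+W'\sin s$, with derivative $\dot W_s$. For real $s$, the pair $(W_s,\dot W_s)$ has the law of $(W,W')$, whence
\begin{equation}\label{eq:rotation}
\E\,V(W,W')=\E\int_0^1V(W_s,\dot W_s)\,ds .
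\end{equation}
Suppose that the integrand is non-zero at $s_0$, and let $\varepsilon=(4rM_r)^{-1}$. We have $W_s=W_{s_0}\cos(s-s_0)+\dot W_{s_0}\sin(s-s_0)$. For complex $s$ with $|s-s_0|\leq\varepsilon$, the operator $W_s-W_{s_0}$ thus has norm at most $2r\varepsilon=(2M_r)^{-1}$. So the circle attached to $W_{s_0}\in\mathcal G_r$ remains in the resolvent set of $A+W_s$. The eigenvalues inside it have modulus at most $2r$. They are the roots of a monic polynomial of degree at most $N_r$ whose coefficients are holomorphic in $s$. After rescaling, Lemma~\ref{lem:length} gives
\[\int_{s_0-\varepsilon/2}^{s_0+\varepsilon/2}V(W_s,\dot W_s)\,ds\leq CrN_r^3 .\]
At most $C/\varepsilon$ such intervals cover the part of $[0,1]$ where the integrand is non-zero. Hence \eqref{eq:rotation} is at most $Cr^2M_rN_r^3$.

The expectation on the right of \eqref{eq:lower} is therefore at most $e^{C\Phi(r)}$. By Markov's inequality and the Borel--Cantelli lemma, the variable under this expectation is almost surely at most $re^{C\Phi(r)}$ for all large dyadic $r$. By Theorem~\ref{thm:resolvent}\eqref{it:circle}, $W\in\mathcal G_r$ for all large $r$. The claim follows, since $\Phi$ is doubling.
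\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}\eqref{it:complete}]
We follow the classical argument of Keldysh, with the growth bound now supplied by Theorem~\ref{thm:resolvent}. Let $f$ be orthogonal to every $\varphi_n$, and let $g\in\rmH$. Then $F(\lambda)=\ip{R(\lambda)g}{f}$ is entire. By Theorem~\ref{thm:resolvent}\eqref{it:circle} and the maximum principle, it has order at most $b$. As $W$ is bounded, \eqref{eq:A} shows that $F$ tends to zero at infinity in the region $|\arg\lambda|\geq\theta$. The remaining sector has opening $2\theta<\pi/b$, so $F=0$ by the theorems of Phragm\'en--Lindel\"of and Liouville. Thus $f$ is orthogonal to the domain of $A$, and $f=0$. For the co-eigenfunctions, we argue in the same way with $\ip{R(\lambda)f}{g}$.
\end{proof}

\section{Spectral representation, heat kernel and intertwining}\label{sec:spectral}
\subsection{Spectral expansions in Hilbert space}
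When $\theta<\frac\pi2$, the operator $-(A+W)$ generates an analytic semigroup $P=(P_t)_{t\geq0}$. We denote by $Q$ the normal semigroup on $\ell^2$ given by $Q_t(x_n)=(e^{-\lambda_nt}x_n)$.

\begin{theorem}\label{thm:abstract}
Assume \eqref{eq:A} with $\theta<\frac\pi2$, and the overlap condition. Then the following hold almost surely.
\begin{enumerate}
\item If $\Phi(r)=\mathrm O(r^b)$ for some $b<\frac\pi{2\theta}$, then there are bounded injective operators $\Lambda:\ell^2\to\rmH$ and $\widehat\Lambda:\rmH\to\ell^2$, with dense ranges, such that
\begin{equation}\label{eq:intertwin}
P_t\Lambda=\Lambda Q_t\quad\text{and}\quad\widehat\Lambda P_t=Q_t\widehat\Lambda,\qquad t\geq0 .
\end{equation}
\item If $\Phi(r)=\mathrm o(r)$, then, for every $t>0$ and $f\in\rmH$,
\begin{equation}\label{eq:expansion}
P_tf=\sum_{n\geq1}e^{-\lambda_nt}\ip{f}{\widehat\varphi_n}\varphi_n,\qquad\text{where}\quad\sum_{n\geq1}e^{-t\Re\lambda_n}\|\widehat\varphi_n\|<\infty .
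\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\Lambda(x_n)=\sum2^{-n}x_n\varphi_n$ and $\widehat\Lambda f=(2^{-n}\ip{f}{\widehat\varphi_n}/\|\widehat\varphi_n\|)_{n\geq1}$. These operators are bounded and satisfy \eqref{eq:intertwin}. By biorthogonality, $\Lambda$ is injective and $\widehat\Lambda$ has dense range. The two remaining properties are Theorem~\ref{thm:eigen}\eqref{it:complete}.

For the second item, note that $\Re\lambda_n\geq|\lambda_n|\cos\theta$ for large $n$. The second series in \eqref{eq:expansion} thus converges by Theorem~\ref{thm:eigen}\eqref{it:proj}. So the first series defines a bounded operator, which agrees with $P_t$ on each $\varphi_n$. These functions span a dense subspace, by Theorem~\ref{thm:eigen}\eqref{it:complete} with $b=1$.
\end{proof}

\subsection{The heat kernel of a killed L\'evy process}
We can now solve the Cauchy problem \eqref{eq:cauchy}.

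\begin{theorem}\label{thm:levy}
Let $D\subset\R^d$ be any bounded open set, and let $\psi$ satisfy \eqref{eq:psi}. For $\gamma$-almost every admissible $w$, the semigroup $P$ of the L\'evy process $X^w$ killed on leaving $D$ has the following properties.
\begin{enumerate}
\item The eigenvalues $-\lambda_n$ of its generator are simple, and, for large $n$,
\[\|\varphi_n\|\,\|\widehat\varphi_n\|\leq\exp\big(C|\lambda_n|^{1/\alpha}\log|\lambda_n|\big).\]
\item\label{it:Lc} If $\theta_0<\frac{\pi\alpha}{2}$, which is automatic for $\alpha\geq1$, then the eigenfunctions and the co-eigenfunctions are complete in $\rmL^2(D)$, and the intertwining relations \eqref{eq:intertwin} hold.
\item\label{it:Lk} If $\alpha>1$, then, for every $t>0$, the expansion \eqref{eq:expansion} holds on all of $\rmL^2(D)$, and the series \eqref{eq:kernel} converges absolutely in $\rmL^\infty(D\times D)$ to the heat kernel.
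\item If $D=-D$, then $\|\varphi_n\|\,\|\widehat\varphi_n\|\leq\exp(C\log^3|\lambda_n|)$ for large $n$, and the conclusions of \eqref{it:Lc} and \eqref{it:Lk} hold for all $\alpha\in(0,2]$ and $\theta_0<\frac\pi2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a non-degenerate strictly stable process, $|\arg\psi(\xi)|=\pi\alpha\,|\Prob(\xi\cdot X_1>0)-\frac12|$. The condition in \eqref{it:Lc} then says exactly that no one-dimensional projection of $X$ has monotone paths.
\end{remark}

\begin{remark}
The exceptional set can be non-empty. For a stable subordinator on $D=(-1,1)$ and $w=0$, the Green operator is a Riemann--Liouville integral, and there is no eigenvalue at all. By the last item, almost every small compound Poisson perturbation of this process has a full spectral decomposition.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
The constant $\int_Kw$ only translates the spectrum, so we may work with $A+w$. By Proposition~\ref{prop:overlap}, we can take $\Phi(r)=Cr^{1/\alpha}\log r$, or $\Phi(r)=C\log^3r$ when $D=-D$, and $\theta$ as close to $\theta_0$ as we wish. Theorems~\ref{thm:eigen} and~\ref{thm:abstract} then give every claim except the one on the kernel.

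By \eqref{eq:psi}, $X^w_s$ has a square integrable density for each $s>0$. The killed semigroup and its adjoint are dominated by the free ones, so they map $\rmL^2(D)$ boundedly into $\rmL^\infty(D)$. Applying this at time $s=t/3$, we get
\[\|\varphi_n\|_\infty\|\widehat\varphi_n\|_\infty\leq C_t\,e^{\frac23t\Re\lambda_n}\|\widehat\varphi_n\| .\]
By \eqref{eq:expansion} at time $t/3$, the series \eqref{eq:kernel} converges absolutely in $\rmL^\infty(D\times D)$. By \eqref{eq:expansion} at time $t$, its sum is the kernel of $P_t$.
\end{proof}

\subsection{Operators with variable coefficients}
We end with the three other models, for which the angle condition \eqref{eq:agmon} disappears.

\begin{theorem}\label{thm:elliptic}
\begin{enumerate}
\item In the models \textup{(K)} and \textup{(S)}, almost surely, the spectrum of $A+W$ is simple, $\|\Pi_n\|\leq\exp(C\log^3|\lambda_n|)$ for large $n$, the eigenfunctions and co-eigenfunctions are complete, and \eqref{eq:intertwin} and \eqref{eq:expansion} hold.
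\item\label{it:an} In the model \textup{(A)} with $\alpha\geq2$, almost surely, the spectrum of $A+W$ is simple, and the eigenfunctions and co-eigenfunctions are complete. If moreover $\theta_0<\frac\pi2$, then \eqref{eq:intertwin} and \eqref{eq:expansion} hold.
\item On a closed connected smooth manifold, consider the smooth scalar elliptic differential operators of a given order $\alpha\geq2$ whose principal symbol omits a ray. Those with complete root functions form a dense $G_\delta$ subset, for the $\mathrm C^\infty$ topology on the coefficients.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items follow from Proposition~\ref{prop:overlap} and Theorems~\ref{thm:eigen} and~\ref{thm:abstract}. For the second, note that $\frac1\alpha\leq\frac12<\frac{\pi}{2\theta}$ for every $\theta<\pi$.

For the third, equip the manifold with an analytic structure and an analytic metric. Operators with analytic coefficients are dense, and after multiplication by a constant each of them falls under (A). Since $\gamma$ charges every ball of $\B$, density follows from \eqref{it:an}. Next, fix $f\in\rmL^2$ and $k\geq1$. The set of operators for which $f$ is at distance less than $1/k$ from the span of the root functions is open, because the Riesz projection of a fixed contour depends continuously on the operator. We intersect these sets over $k$ and over a countable dense set of functions $f$.
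\end{proof}

\appendix
\section{The length of the curves traced by the roots of a polynomial}
\begin{lemma}\label{lem:length}
Consider a monic polynomial of degree $n$ whose coefficients are holomorphic functions of $s$ near the closed unit disc. Suppose that its roots $z_1(s),\dots,z_n(s)$ have modulus at most $1$ for $|s|\leq1$. Then, with an absolute constant $C$,
\[\int_{-1/2}^{1/2}\ \sum_{z_i(s)\ \mathrm{simple}}|z_i'(s)|\,ds\leq Cn^3 .\]
\end{lemma}
\begin{proof}
For $x\in[-1,1]$, let
\[F_x(s)=\prod_{i,j=1}^n\Big(z_i(s)+\overline{z_j(\bar s)}-2x\Big).\]
This product is symmetric in each of the two families of roots, so it is holomorphic in $s$. It is bounded by $4^{n^2}$ on the unit disc. By Jensen's formula, its number of zeros in $|s|\leq\frac12$ is at most $\log_2(4^{n^2}/|F_x(0)|)$. The integral of this bound over $x\in[-1,1]$ is at most $Cn^2$, because $\int_{-1}^1\log|\zeta-2x|\,dx$ is bounded below uniformly in $\zeta\in\mathbb C$.

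If $s$ is real and $\Re z_i(s)=x$ for some $i$, then $F_x(s)=0$. Each such $s$ accounts for at most $n$ roots. The area formula, applied to the map $(s,z)\mapsto\Re z$ on the smooth curve formed by the simple roots, therefore gives
\[\int_{-1/2}^{1/2}\ \sum_{z_i(s)\ \mathrm{simple}}|\Re z_i'(s)|\,ds\leq n\int_{-1}^1\#\{|s|\leq\tfrac12;\ F_x(s)=0\}\,dx\leq Cn^3 .\]
Rotating the roots by a right angle gives the same bound for the imaginary parts.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agmon} S.~Agmon. On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems. \emph{Comm. Pure Appl. Math.}, 15:119--147, 1962.
\bibitem{AM} M.~S. Agranovich and A.~S. Markus. On spectral properties of elliptic pseudo-differential operators far from self-adjoint ones. \emph{Z. Anal. Anwend.}, 8:237--260, 1989.
\bibitem{AE} J.~Apraiz and L.~Escauriaza. Null-control and measurable sets. \emph{ESAIM Control Optim. Calc. Var.}, 19:239--254, 2013.
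\bibitem{BGKS} J.~Banks, J.~Garza-Vargas, A.~Kulkarni, and N.~Srivastava. Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations. arXiv:2005.08930.
\bibitem{BKMS} J.~Banks, A.~Kulkarni, S.~Mukherjee, and N.~Srivastava. Gaussian regularization of the pseudospectrum and Davies' conjecture. \emph{Comm. Pure Appl. Math.}, 74, 2021.
\bibitem{Bogachev} V.~I. Bogachev. \emph{Gaussian Measures}. Amer. Math. Soc., 1998.
\bibitem{BS} W.~Bordeaux Montrieux and J.~Sj\"ostrand. Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds. arXiv:0903.2937.
\bibitem{Flanders} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37:10--16, 1962.
\bibitem{GK} I.~C. Gohberg and M.~G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. Amer. Math. Soc., 1969.
\bibitem{HS} M.~Hager and J.~Sj\"ostrand. Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators. \emph{Math. Ann.}, 342:177--243, 2008.
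\bibitem{JSS} V.~Jain, A.~Sah, and M.~Sawhney. On the real Davies' conjecture. \emph{Ann. Probab.}, 49, 2021.
\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.
\bibitem{Keldysh} M.~V. Keldysh. On the characteristic values and characteristic functions of certain classes of non-self-adjoint equations. \emph{Dokl. Akad. Nauk SSSR}, 77:11--14, 1951.
\bibitem{KK} A.~Kuznetsov and M.~Kwa\'snicki. Spectral analysis of stable processes on the positive half-line. \emph{Electron. J. Probab.}, 23, 2018.
\bibitem{Kw} M.~Kwa\'snicki. Suprema of L\'evy processes with completely monotone jumps: spectral-theoretic approach. arXiv:2212.11390.
\bibitem{KW} M.~Kwa\'snicki and J.~Wszo{\l}a. Generalised eigenvector expansion of infinite Toeplitz matrices with absolutely/completely monotone entries. arXiv:2606.01986.
\bibitem{Lidskii} V.~B. Lidskii. Summability of series in terms of the principal vectors of non-selfadjoint operators. \emph{Trudy Moskov. Mat. Obshch.}, 11:3--35, 1962.
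\bibitem{Lin} F.-H. Lin. Nodal sets of solutions of elliptic and parabolic equations. \emph{Comm. Pure Appl. Math.}, 44:287--308, 1991.
\bibitem{MN} C.~B. Morrey and L.~Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.}, 10:271--290, 1957.
\bibitem{Oshima} Y.~Oshima. \emph{Semi-Dirichlet Forms and Markov Processes}. De Gruyter, 2013.
\bibitem{PSa} P.~Patie and R.~Sarkar. Weak similarity orbit of (log)-self-similar Markov semigroups on the Euclidean space. \emph{Proc. London Math. Soc.}, 126, 2023.
\bibitem{PS} P.~Patie and M.~Savov. Spectral expansions of non-self-adjoint generalized Laguerre semigroups. \emph{Mem. Amer. Math. Soc.}, 272, 2021.
\bibitem{PZ} P.~Patie and Y.~Zhao. Spectral decomposition of fractional operators and a reflected stable semigroup. \emph{J. Differential Equations}, 262:1690--1719, 2017.
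\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{Sarkar} R.~Sarkar. Spectral theory for non-local Ornstein--Uhlenbeck operators. arXiv:2502.15183.
\bibitem{Seeley} R.~T. Seeley. Eigenfunction expansions of analytic functions. \emph{Proc. Amer. Math. Soc.}, 21:734--738, 1969.
\bibitem{Sj1} J.~Sj\"ostrand. Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations. arXiv:0802.3584.
\bibitem{Sj2} J.~Sj\"ostrand. Eigenvalue distribution for non-self-adjoint operators on compact manifolds with small multiplicative random perturbations. arXiv:0809.4182.
\bibitem{Sj-survey} J.~Sj\"ostrand. Spectral properties of non-self-adjoint operators. arXiv:1002.4844.
\bibitem{Vessella} S.~Vessella. A continuous dependence result in the analytic continuation problem. \emph{Forum Math.}, 11:695--703, 1999.
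\end{thebibliography}

\end{document}
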